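\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tout}{T_{\rm out}}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Homoclinics without convexity]{Homoclinics and brake orbits above a critical energy without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J46; Secondary 37J55, 70F07}

\begin{abstract}
Consider a smooth mechanical system in the plane whose critical Hill region contains a disk with finitely many saddles on its boundary. We prove that, for every slightly higher energy, the part of the energy surface bounded by the necks contains infinitely many brake orbits, and that each Lyapunov orbit of maximal action has infinitely many homoclinics or heteroclinics. No convexity, index, analyticity or genericity assumption is made. We also show that dynamical convexity alone suffices for the existence of a weakly convex foliation. Examples show that the restrictions left in these statements cannot be dropped. As an application, the Lyapunov orbit of the planar circular restricted three-body problem has infinitely many homoclinics around each primary, for every mass ratio and all energies slightly above the first Lagrange value.
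\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $V$ be a smooth function on $\R^2$, and regard Newton's equation $\ddot x=-\nabla V(x)$ as the Hamiltonian system of $H(x,y)=|y|^2/2+V(x)$. Suppose that $V<0$ in the interior of a closed topological disk $K_0$, and that $\partial K_0\subset V^{-1}(0)$ consists of regular points of $V$ and of $l\geq1$ nondegenerate saddles. The part $S_0$ of $H^{-1}(0)$ over $K_0$ is a singular three-sphere containing $l$ saddle-centers $p_1,\ldots,p_l$.

For small $E>0$ a neck opens at each $p_j$. It contains a hyperbolic periodic orbit $P_j\subset H^{-1}(E)$, the Lyapunov orbit, whose action we denote by $a_j$. This is a brake orbit, meaning a periodic orbit whose velocity vanishes at some instant. The projections of $P_1,\ldots,P_l$ cut a disk $K_E$ close to $K_0$ out of $\{V\leq E\}$. The \emph{chamber} $S_E$ is the part of $H^{-1}(E)$ over $K_E$. Trajectories are followed only while they remain in $S_E$. We write $W^u_j$ and $W^s_j$ for the branches in $S_E$ of the unstable and stable manifolds of $P_j$.

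De Paulo, Kim, Salom\~ao and Schneider \cite[Theorem 1.2]{dPKSS} studied the chamber assuming that $V$ is real-analytic and that
\begin{itemize}
\item[H1.] every nonconstant periodic orbit in $S_0$ has Conley--Zehnder index at least $3$;
\item[H2.] in some frame, the transverse linearized flow on the regular part of $S_0$ rotates at a positive rate.
\end{itemize}
They obtained a \emph{weakly convex foliation} \cite[Definition 1.1]{dPKSS}. This is a foliation, by planes and cylinders transverse to the flow, of the complement of the Lyapunov orbits and of one index-$3$ orbit. Assuming moreover that $a_1=\cdots=a_l$, they deduced the existence of infinitely many periodic orbits, and of infinitely many homoclinics or heteroclinics to each $P_j$. The strictly convex case with $l=1$ is due to de Paulo and Salom\~ao \cite{dPS1,dPS2}, and the method goes back to Hofer, Wysocki and Zehnder \cite{HWZ}.

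Liu and Salom\~ao \cite[Theorem 1.3 and Corollary 1.4]{LS1} later constructed such foliations from a given binding orbit, provided that no orbit of rotation number $1$ and bounded action is unlinked with it. Under this condition they found a homoclinic or heteroclinic to the Lyapunov orbit of maximal action. See \cite{LS2,LS3} for further applications. In all these works the connecting orbits come from the foliation, so one must first control the indices of periodic orbits. Other existence results concern special classes of Hamiltonians \cite{Be,BGS} or generic Reeb flows \cite{CHR}.

Our main result is that the dynamical conclusions need no such hypothesis.

\begin{theorem}\label{main}
Let $V$ be smooth and let $K_0$ be as above. For every sufficiently small $E>0$, the chamber $S_E$ contains infinitely many brake orbits, and for each $j$ at least one of the following holds.
\begin{itemize}
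\item[(a)] $W^u_j=W^s_k$ for some $k$, possibly equal to $j$.
\item[(b)] $P_j$ has infinitely many homoclinic orbits in $S_E$, and $S_E$ contains a compact invariant set of positive topological entropy.
\item[(c)] There is $k$ with $a_k>a_j$ such that every trajectory that enters through the $j$-th neck, or lies in $W^u_j$, leaves through the $k$-th neck or lies in $W^s_k$.
\end{itemize}
In particular, every Lyapunov orbit of maximal action has infinitely many homoclinics, or infinitely many heteroclinics to another Lyapunov orbit.
\end{theorem}

For the foliation itself, only H1 has to be kept.

\begin{theorem}\label{foliation}
Let $V$ be smooth and assume H1. For every sufficiently small $E>0$, there is a compact subset of $H^{-1}(E)$, bounded by two-spheres through the Lyapunov orbits, that carries a weakly convex foliation. Its binding consists of $P_1,\ldots,P_l$ and an index-$3$ orbit. The projection of this subset tends to $K_0$ as $E\to0$.
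\end{theorem}

\begin{remark}
These two theorems strengthen both parts of \cite[Theorem 1.2]{dPKSS}. Section \ref{examples} shows that a Lyapunov orbit of non-maximal action may have no homoclinic or heteroclinic in $S_E$, and that Theorem \ref{foliation} fails without H1.
\end{remark}

The proof of Theorem \ref{main} also applies to the restricted three-body problem. There, homoclinics to the Lyapunov orbit just above the first Lagrange value are known for small mass ratios \cite{McG,LMS,LS3} and for mass ratios near $1/2$ \cite{LS1}. Their existence for an arbitrary mass ratio is stated as an open problem in the introduction of \cite{dPHKS}.

\begin{theorem}\label{threebody}
Consider the planar circular restricted three-body problem with any mass ratio $\mu\in(0,1)$, with collisions regularized. For every energy above and sufficiently close to the first Lagrange value, the chamber around each primary contains infinitely many symmetric periodic orbits and infinitely many homoclinics to the Lyapunov orbit. If the stable and unstable branches in a chamber do not coincide, that chamber contains a compact invariant set of positive topological entropy.
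\end{theorem}

Theorems \ref{main} and \ref{threebody} do not use holomorphic curves. The idea is to take a trajectory that crosses the chamber and move its initial point along an arc until it meets an invariant manifold. The difficulty is that the crossing time might become infinite first. By Stokes' theorem, the action can only grow if the exit point spirals inside the exit disk. This disk has area $O(E)$, so each unit of action requires about $1/E$ turns. The linearized flow must turn as often, but away from the necks it only makes a bounded number of turns per unit of action. Near a neck smaller than the exit this comparison fails. We control the time spent there by counting double points of the projected trajectories.

Section \ref{basics} describes the necks and proves an inequality for planar arcs. Theorems \ref{main} and \ref{foliation} are proved in Sections \ref{proofmain} and \ref{prooffol}. The latter adapts the argument of \cite{dPKSS} and relies on \cite{dPHKS}. Section \ref{applications} contains the proof of Theorem \ref{threebody} and the examples.

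\section{Basics}\label{basics}

Throughout, $E>0$ is small. The letters $c,C$ denote positive constants independent of $E$, and $o(1)$ refers to $E\to0$. We put $\omega_0=\sum dy_i\wedge dx_i$.

\subsection{Reversible systems}
To treat Theorems \ref{main} and \ref{threebody} together, let $H$ be smooth near a compact set $S_0\subset H^{-1}(0)\subset\R^4$. Assume that its critical points in $S_0$ are saddle-centers $p_1,\ldots,p_l$, with $l\geq1$, and that $S_0\setminus\{p_1,\ldots,p_l\}$ is open in $H^{-1}(0)$. Assume that near each $p_j$ the set $S_0$ is one of the two halves of the cone $H^{-1}(0)$. We allow $H$ to depend smoothly on $E$ outside a neighborhood of the $p_j$. We require the following.
\begin{itemize}
\item[A1.] The Hessian of $H$ with respect to $y$ is positive definite.
\item[A2.] A linear antisymplectic involution $R$ preserves $H$ and $S_0$ and fixes each $p_j$.
\item[A3.] Some primitive $\lambda$ of $\omega_0$ has positive integral over every nonconstant trajectory segment in $S_0$. This integral is called the action.
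\item[A4.] Either the system is the mechanical one of Theorem \ref{main}, or the Lyapunov orbits of energy $E$ all have the same action.
\end{itemize}
In the mechanical case A1--A3 hold with $R(x,y)=(x,-y)$ and $\lambda=y\,dx$. The chamber in the general case is defined below.

\begin{theorem}\label{general}
Under these assumptions the conclusions of Theorem \ref{main} hold, with $R$-symmetric periodic orbits in place of brake orbits.
\end{theorem}

\subsection{The necks}
The picture in this subsection is Conley's \cite{Co}. Fix a saddle-center and omit its index. In suitable affine symplectic coordinates $z=(x,y)$ we have
\[
H=\tfrac12\left(y_1^2+y_2^2-\alpha^2x_1^2+\omega^2x_2^2\right)+O(|z|^3),\qquad R(x,y)=(x,-y),
\]
and locally $S_0\subset\{x_1\geq0\}$. Here A1 fixes the sign of the elliptic part, and $RS_0=S_0$ fixes the form of $R$ on the hyperbolic plane. In the mechanical case these coordinates come from an isometry of the $x$-plane.

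Rescale the coordinates by $\sqrt E$ and divide $H$ by $E$. The result depends smoothly on $\sqrt E$ and is quadratic for $E=0$. The Lyapunov orbit $P$ is the continuation of $\{x_1=y_1=0\}$ in the level $1$. Its action in the original coordinates is $a=(2\pi/\omega+o(1))E$. By uniqueness, $P$ is $R$-invariant. Hence $x(t)$ is even about the two critical points of $x_2(t)$, which are nondegenerate. By Whitney's theorem on even functions, $P$ projects into a graph $x_1=g(x_2)$, where $g$ is smooth on $\R$ and tends to $0$ in $C^\infty$.

We use the rescaled coordinates
\[
u=x_1-g(x_2),\qquad v=\dot u,\qquad w=\omega x_2-iy_2=|w|e^{i\varphi}.
\]
Then $R(u,v,w)=(u,-v,\bar w)$. On the energy level $P=\{u=v=0\}$, and $\dot v$ vanishes there. Thus, on bounded parts of the level,
\begin{equation}\label{neck}
\begin{gathered}
\dot u=v,\qquad \dot v=(\alpha^2+o(1))u+o(1)v,\qquad \dot w=i\omega w+o(1),\\
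v^2+|w|^2=2+\alpha^2u^2+o(1),
\end{gathered}
\end{equation}
where each $o(1)$ is a $C^1$-small function of $(u,v,w)$.

The chamber $S_E$ is the compact part of $H^{-1}(E)$ near $S_0$ bounded by the spheres $\{u=0\}$. We call $N=\{0\leq u\leq1\}$ a \emph{box}. The local stable manifold of $P$ meets the section $\Pi^s=\{u=1,\ v<0\}$ in a circle $C^s$ close to $\{|w|^2=2\}$. It bounds a closed disk $D^s\subset\Pi^s$, whose symplectic area is $a$ by Stokes' theorem. The images of these sets under $R$ are denoted by $\Pi^u$, $C^u$, $D^u$.

Trajectories from the interior of $D^s$ leave the chamber, and those from $C^s$ converge to $P$. In both cases $u$ is strictly decreasing. The trajectory of $z\in\Pi^s\setminus D^s$ reaches a unique minimum of $u$, its \emph{turning point}, and leaves the box at a point $L(z)\in\Pi^u\setminus D^u$. We call this segment a \emph{passage}. A tangency with $\{u=1\}$ counts as a passage of duration zero.

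The ratio $\rho=v/u$ vanishes at the turning point and satisfies $\dot\rho=\alpha^2-\rho^2+o(1)+o(1)\rho$. Hence $|\rho|\leq\alpha+o(1)$ along a passage, and $|\rho|\geq\alpha/2$ outside a time interval of bounded length. A passage of duration $\tau$ therefore satisfies
\begin{equation}\label{passage}
|w|\geq1,\quad \dot\varphi=\omega+o(1),\quad \int(u+|v|)\,dt\leq C,\quad \tau\leq C(1+|\log\min u|).
\end{equation}

Let $Z$ be the fixed set of $R$ in the interior of $S_E$. It is a one-dimensional manifold nowhere tangent to the flow. A trajectory that meets $Z$ twice is a symmetric periodic orbit, and such an orbit contains just two points of $Z$. In each box, $Z$ consists of two \emph{rays} $\{v=0,\ \varphi\in\pi\Z,\ 0<u\leq1\}$ ending on $P$.

As $z$ approaches $C^s$ from outside, $L(z)$ approaches $C^u$, and the increments of $\varphi$ along both halves of the passage tend to $+\infty$. This has two consequences, the first by the intermediate value theorem.
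\begin{itemize}
\item[T1.] Given $\delta,M>0$, there is $\epsilon>0$ with the following property. Suppose a path in $\Pi^s\setminus D^s$ starts at distance at least $\delta$ from $C^s$, ends at distance at most $\epsilon$, and has $\Delta\varphi\geq-M$. Then it contains a point whose passage meets a ray.
\item[T2.] The forward trajectories of a ray meet $\Pi^u\setminus D^u$ in a spiral that approaches $C^u$ with $\varphi\to+\infty$.
\end{itemize}

We now restore the indices. A point \emph{hits} a subset of $D^s_j$ if its forward trajectory meets that subset. A trajectory meets $\bigcup D^s_j$ at most once, and likewise $\bigcup D^u_j$. The flow preserves a volume form and $S_E$ has finite volume, so almost every point of $D^u_j$ hits the interior of some $D^s_k$. We say that $j$ and $k$ \emph{communicate} if an interior point of $D^u_j$ hits the interior of $D^s_k$. By reversibility this relation is symmetric. The map between transverse sections obtained by following the flow near a given segment is called its \emph{holonomy}.

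\subsection{Rotation of the linearized flow}\label{rotation}
Identify $\R^4$ with $\C^2$ through $x-iy$. If $\xi$ is tangent to the energy level and not parallel to $X_H$, the two vectors span a Lagrangian plane, so $\det_\C(X_H,\xi)\neq0$. Let $\xi$ evolve by the linearized flow along a segment of duration $T$, and let $\theta$ be the increment of $\arg\det_\C(X_H,\xi)$. Then
\begin{equation}\label{theta}
-2\pi\leq\theta\leq CT.
\end{equation}
The upper bound holds because the Hessian of $H$ is bounded and the Lagrangian Grassmannian is compact.

The lower bound is the usual monotonicity of the Maslov index \cite{Ar}. If $M$ is the complex matrix with columns $X_H,\xi$, then $M\bar M^{-1}$ is unitary and the argument of its determinant increases by $2\theta$. It has the eigenvalue $-1$ exactly when the plane is not transverse to the vertical $\{x=0\}$. By A1, its two eigenvalues cross $-1$ only counterclockwise. Thus $\theta\geq\pi(m-2)$ if there are $m$ crossings.

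\subsection{Embedded arcs in a disk}
The next lemma combines two classical ideas: Hopf's secant proof of the Umlaufsatz, and the expression of action as an average winding number, as in \cite{GG}. We write $\osc$ for maximum minus minimum, and arguments are always taken continuous.

\begin{lemma}\label{arc}
Let $D\subset\C$ be a closed round disk of area $a$ centered at $0$, and let $e\colon[0,1]\to D$ be a smooth embedding. Then
\[
\Big|\int_e\tfrac12\operatorname{Im}(\bar z\,dz)\Big|\leq\frac a{2\pi}\big(\osc\arg e'+\pi\big).
\]
\end{lemma}

\begin{proof}
Let $p\in D$ lie off the arc. Then $\zeta=\log(e-p)$ is an embedded arc. Put $\psi=\operatorname{Im}\zeta$, so that $\arg\zeta'=\arg e'-\psi$. Let $\psi$ be minimal at $s_1$ and maximal at $s_2$. Reversing the parameter if necessary, we assume $s_1\leq s_2$.

The secant $(\zeta(t)-\zeta(s))/(t-s)$, extended by $\zeta'$ on the diagonal, is continuous and nonzero on the triangle $s_1\leq s\leq t\leq s_2$. On the sides $s=s_1$ and $t=s_2$ it lies in the closed upper half-plane. Its argument therefore changes by at most $\pi$ along the diagonal. This gives $\osc\psi\leq\osc\arg e'+\pi$.

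For $z\in D$, the integral of $(z-p)^{-1}$ over $p\in D$ with respect to area is $\pi\bar z$. By Fubini's theorem, the integral in the statement is $1/2\pi$ times the integral of $\psi(1)-\psi(0)$ over $p\in D$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We prove the more general Theorem \ref{general}. The steps are as follows.
\begin{itemize}
\item Section \ref{s:action} bounds the action of a trajectory from below in terms of its rotation.
\item Section \ref{s:strips} gives the opposite bound along one-parameter families, and uses it to continue such families.
\item Section \ref{s:double} controls the necks of smaller action in the mechanical case.
\item Section \ref{s:horseshoe} describes two configurations that lead to (a) or (b).
\item Section \ref{s:end} shows that one of them occurs unless (c) holds.
\end{itemize}

\subsection{Action and rotation}\label{s:action}
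Consider a segment that starts on $Z$ or on some $D^u_i$ and ends on $D^s_j$. Its visits to the boxes are passages, except for an initial half-passage if it starts on a ray. A passage or half-passage is \emph{long} if it lasts more than $E^{-1/2}$.

Let $\A$ be the action of the segment, $T$ its duration, and $\Tout$ the time it spends outside the boxes. Let $\Lambda$ be the total duration of its long passages and half-passages in those boxes $N_k$ for which $a_k<a_j$.

\begin{lemma}\label{action}
For small $E$, every such segment satisfies, for any choice of $\xi$,
\[
\A-\frac{a_j}{2\pi}\,\theta\geq E^{1/4}\,\Tout-CE\Lambda-1\qquad\text{and}\qquad \A\geq cET-1.
\]
\end{lemma}

\begin{proof}
We first treat the pieces outside the boxes, using unscaled coordinates. Fix small balls about the saddle-centers, independent of $E$. At a point of $S_E$ in a ball but outside the box we have $x_1\geq\sqrt E/2$, and the energy relation gives $|z|\leq Cx_1$. Hence
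\[
\tfrac d{dt}(x_1y_1)=y_1^2+\alpha^2x_1^2+O(|z|^3)\geq c\,(E+|x_1y_1|).
\]
So a trajectory stays in this region for a time at most $C|\log E|$. By comparison with the quadratic model, $x_1y_1$ is positive one unit of time after leaving the box and negative one unit before entering it. Therefore a trajectory leaves the ball between two visits to the box.

By A3 and compactness, a segment of duration one that has a point outside the balls has action at least $c$. Also $\lambda(X_H)\geq-C\sqrt E$ on $S_E$, because $S_E$ lies within $C\sqrt E$ of $S_0$. It follows that an excursion of duration $t$ from a box to a box has action at least $c(1+t/|\log E|)$. By \eqref{theta} and $a_j\leq CE$, it contributes at least $E^{1/4}(1+t)$ to each of the two left-hand sides. In the same way, an initial piece that starts outside the boxes contributes at least $E^{1/4}t-1$.

Next we show that a passage or half-passage in $N_k$ satisfies
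\begin{equation}\label{inbox}
\A\geq\frac{a_k}{2\pi}\Delta\varphi-C\sqrt E,\qquad \theta\leq\Delta\varphi+C.
\end{equation}
In the box, $\lambda=E\,y\,dx+dF$, where $x,y$ are rescaled and $\osc F\leq C\sqrt E$. The form $y\,dx-\frac{a_k}{2\pi E}d\varphi$ has zero integral over $P_k$. After subtracting the differential of a uniformly $C^2$-bounded periodic function of $\varphi$, its value on $X_H$ vanishes on $P_k$ and is thus $O(u+|v|)$. The first inequality now follows from \eqref{passage}.

For the second, use $(u,v,\varphi)$ as coordinates on the level, and subtract a multiple of $X_H$ from $\xi$ so that $d\varphi(\xi)=0$. The remaining components $(\delta u,\delta v)$ satisfy
\[
\tfrac d{d\varphi}(\delta u,\delta v)=\omega^{-1}(\delta v,\alpha^2\delta u)+o(1)|(\delta u,\delta v)|.
\]
The cone $\delta u\,\delta v\geq0$ is forward invariant, so this vector turns by at most $\pi$. Take $(x_1-iy_1,w/\sqrt\omega)$ as complex coordinates. This linear symplectic change alters $\theta$ by a bounded amount. In the quadratic model $e^{-i\varphi}\det_\C(X_H,\xi)$ does not depend on $\varphi$. It is an invertible real-linear function of $(\delta u,\delta v)$, with parameters $(u,v)$ in a compact simply connected set. Its argument thus changes by a bounded amount, and the same is true for small $E$. This proves \eqref{inbox}.

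A passage or half-passage of duration $\tau$ has $c\tau\leq\Delta\varphi\leq C\tau$. Its contribution to $\A-a_j\theta/2\pi$ is therefore at least $-CE\tau$ if it is counted in $\Lambda$, and at least $-C\sqrt E$ otherwise. Its action is at least $cE\tau-C\sqrt E$. The terms $C\sqrt E$ are absorbed by the excursion that follows it. Summing over all pieces proves the lemma.
\end{proof}

\subsection{Continuation of families of trajectories}\label{s:strips}

\begin{definition}
A \emph{strip ending at $j$} is a smooth embedded arc $\gamma\colon[0,1]\to S_E$, contained in some $D^u_i$ or in the closure of $Z$, such that for $s<1$ the point $\gamma(s)$ hits $D^s_j$ at a time $T(s)$ depending continuously on $s$. It is \emph{tame} if $\Lambda(s)$ is bounded on $[0,1)$.
\end{definition}

If the Lyapunov orbits have equal actions, every strip is tame.

\begin{proposition}\label{continuation}
Let $\gamma$ be a tame strip ending at $j$. Then $\liminf_{s\to1}\Tout(s)<\infty$. If $\gamma(1)$ is not on a Lyapunov orbit, then $\gamma(1)$ hits some $D^s_k$, and one of the following holds.
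\begin{itemize}
\item[(i)] $k=j$, and the hitting time is continuous at $s=1$.
\item[(ii)] $T(s)\to\infty$, and the trajectory of some $\gamma(s)$, $s<1$, meets a ray at a positive time.
\end{itemize}
\end{proposition}

\begin{proof}
Let $e(s)\in D^s_j$ be the point hit by $\gamma(s)$. Different parameters give different trajectories; for arcs in $Z$ this is because these trajectories are not periodic. So $e$ is a smooth injective immersion. Since $d\lambda$ vanishes on the surface swept out by the trajectories, Stokes' theorem gives
\begin{equation}\label{stokes}
\A(s)-\A(0)=\int_{e|[0,s]}\lambda-\int_{\gamma|[0,s]}\lambda .
\end{equation}

Define $\theta(s)$ using the initial vector $\gamma'(s)$. The linearized flow carries this vector to $e'(s)$ modulo $X_H$. The argument of $\det_\C(X_H,\gamma')$ is bounded on $[0,1]$. Hence $\theta(s)$ differs from $\arg\det_\C(X_H,e'(s))$ by a bounded function.

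Identify $D^s_j$ with a round disk by an area-preserving diffeomorphism. The maps $\det_\C(X_H,\cdot)$ form a continuous trivialization of the tangent bundle of this compact simply connected disk. So $\theta(s)$ differs from $\pm\arg e'(s)$ by a bounded function. On the disk, $\lambda$ differs from the form in Lemma \ref{arc} by an exact form. That lemma, \eqref{stokes} and the lower bound in \eqref{theta} give
\[
\A(s)\leq\frac{a_j}{2\pi}\max_{[0,s]}\theta+C_\gamma,
\]
with $C_\gamma$ independent of $s$.

Choose $s_n\to1$ such that $\max_{[0,s_n]}\theta-\theta(s_n)$ is bounded. Any sequence will do if $\theta$ is bounded, and otherwise we take parameters at which $\theta$ attains a new maximum. By Lemma \ref{action} and tameness, $\Tout(s_n)$ is bounded.

Suppose now that $\gamma(1)$ is not on a Lyapunov orbit. If it hit no $D^s_k$, its forward trajectory would remain in $S_E$ and spend infinite time outside the boxes. Continuous dependence would then give $\Tout(s)\to\infty$. So $\gamma(1)$ hits some $D^s_k$.

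The corresponding holonomy sends $\gamma(s)$, for $s$ near $1$, to a point $\tilde e(s)\in\Pi^s_k$ in time $\tilde T(s)$. For $s<1$ we have $\tilde e(s)\in D^s_k$ if and only if $\tilde T(s)=T(s)$. By transversality, this condition is open and closed in an interval $(1-\epsilon,1)$. If it holds there, we have (i). Otherwise $\tilde e$ lands on $C^s_k$ from outside $D^s_k$, and (ii) follows from T1.
\end{proof}

\subsection{Double points}\label{s:double}
In this subsection the system is mechanical. Its projected trajectories, like geodesics, cannot become tangent, so their intersection numbers are constant in families. Compare \cite{An}.

\begin{lemma}\label{crossings}
The projection of a long passage of duration $\tau$ that does not meet $Z$ has at least $c\tau$ double points.
\end{lemma}

\begin{proof}
Let $z(t)$ be the passage, with turning point at $t=0$. For $t\geq0$ we compare it with the solution $\tilde z(t)=Rz(-t)$, in the variables $\sigma=\log u$, $\rho=v/u$ and $w$. In these variables \eqref{neck} is $C^1$-close to
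\[
\dot\sigma=\rho,\qquad\dot\rho=\alpha^2-\rho^2,\qquad\dot w=i\omega w,
\]
uniformly for $\sigma\leq0$ and $|\rho|\leq2\alpha$. Both solutions start with $\rho=0$ and with the same value $\sigma_0$ of $\sigma$. Their initial values of $w$ are conjugate and distinct.

Write $\delta\rho,\delta w$ for the differences at equal values of $\sigma$. The transition map from $\{\sigma=\sigma_0,\ \rho=0\}$ to $\{\sigma=\sigma_0+1\}$ is $C^1$-close to a rotation of $w$, with final value $\rho=\alpha\sqrt{1-e^{-2}}$. Thus $\delta w\neq0$ and $q:=|\delta\rho|/|\delta w|=o(1)$ at $\sigma_0+1$. From there on $\rho,\tilde\rho\in[\alpha/2,2\alpha]$, and
\[
\begin{aligned}
\frac{d\,\delta\rho}{d\sigma}&=-\Big(1+\frac{\alpha^2}{\rho\tilde\rho}\Big)\delta\rho+o(1)(|\delta\rho|+|\delta w|),\\
\frac{d\,\delta w}{d\sigma}&=\frac{i\omega}\rho\,\delta w+O(|\delta\rho|)+o(1)|\delta w|.
\end{aligned}
\]
As long as $q\leq1$, its upper derivative is at most $-q+Cq^2+o(1)$. So $q$ remains $o(1)$, $\delta w$ does not vanish, and $\arg\delta w$ increases at a rate at least $\omega/4\alpha$.

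Whenever $\operatorname{Re}\delta w=0$, the two halves of the passage have the same $u$ and $x_2$, hence the same position. This happens at least $c|\sigma_0|-C$ times. The lemma follows from \eqref{passage}.
\end{proof}

\begin{lemma}\label{tame}
Let $\gamma$ be a strip ending at $j$.
\begin{itemize}
\item[(i)] If $\gamma$ does not lie in $D^u_j$, the total duration of the long passages in all the boxes, not counting an initial half-passage, is bounded in $s$.
\item[(ii)] Suppose that $\gamma$ lies in $D^u_j$ or in the closure of $Z$, and that $k\neq j$ does not communicate with $j$. Then the total duration of the long passages and half-passages in $N_k$ is bounded in $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_s(t)$ be the projection of the maximal trajectory of $\gamma(s)$ in $S_E$, restricted to $t\geq0$ if $\gamma(s)\in Z$. Locally in $s$, there is $\epsilon>0$ such that $x_s$ enters the sets $\{u<\epsilon\}$ only along its ends in the necks. On each such end $u$ is strictly monotone.

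(i) The trajectory does not meet $Z$ at a time $t\neq0$. Otherwise it would be periodic, or it would be symmetric and have both ends in the same neck. So $x_s$ is an immersion, provided that we use $t^2$ as the parameter near an initial point on $Z$. Such an initial point is not a double point, and there are no double points in $\{u<\epsilon\}$.

At a double point the two velocities have the same length. If they were equal, the trajectory would be periodic. If they were opposite, it would meet $Z$ halfway between the two instants. Hence all double points are transverse, and the number of pairs $t<t'$ with $x_s(t)=x_s(t')$ is finite and locally constant in $s$. Now apply Lemma \ref{crossings}.

(ii) Choose a trajectory through a point of $D^u_k$ close to $\{w=0\}$ that eventually leaves the chamber. Its projection $\beta$ is a compact curve with no end in the $j$-th neck. So it is not the trajectory of $\gamma(s)$ or its reverse. As above, $\beta$ and $x_s$ meet transversely and away from their ends, and the number of their intersections does not depend on $s$.

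The curve $\beta$ crosses the projection of $N_k$ from $u=0$ to $u=1$ with $|\omega x_2|\leq1/2$. Along a passage, $\omega x_2=|w|\cos\varphi$ with $|w|\geq1$. By \eqref{passage}, a long passage or half-passage of duration $\tau$ in $N_k$ meets $\beta$ at least $c\tau$ times.
\end{proof}

\subsection{Symmetric orbits and horseshoes}\label{s:horseshoe}
We now use the infinite twist in the necks, in the spirit of \cite{dPS2,dPHKS,LS3}. Since $H$ is only smooth, transversality is replaced by topological crossing, as in \cite{BW,KY}.

We say that $P_j$ is \emph{connected} to $P_k$ if every point of $C^u_j$ hits $C^s_k$, with continuous hitting time. The hitting map is then a homeomorphism between these circles, so $W^u_j=W^s_k$.

\begin{lemma}\label{connected}
If $P_j$ is connected to $P_k$, then each ray at $P_j$ meets infinitely many symmetric periodic orbits.
\end{lemma}

\begin{proof}
The holonomy is defined near $C^u_j$ and preserves both $d\lambda$ and the action of loops. Hence it preserves the orientation given by $\varphi$, and maps the outer side of $C^u_j$ to the outer side of $C^s_k$. It sends the spiral of T2 to a path that approaches $C^s_k$ from outside with $\varphi\to+\infty$. Apply T1 to the tails of this path.
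\end{proof}

We say that $P_j$ is \emph{reached} if some $z\in Z$ hits $C^s_j$ and the corresponding holonomy carries points of $Z$ arbitrarily close to $z$ into $\Pi^s_j\setminus D^s_j$.

\begin{lemma}\label{reached}
If $P_j$ is reached, then $S_E$ contains infinitely many symmetric periodic orbits. Moreover, $P_j$ is connected to itself or (b) holds.
\end{lemma}

\begin{proof}
We omit the index $j$. Some half-open arc of $Z$ near $z$ is carried to a path that lands on $C^s$ from outside. The first assertion follows from T1.

The trajectory of $z$ is a symmetric homoclinic. Let $h$ be its point on $C^u$, and let $\Phi$ be its holonomy from $\Pi^u$ to $\Pi^s$. By reversibility, $\iota=R\circ\Phi$ is an area-reversing involution of a neighborhood of $h$ that fixes $h$. Let $r$ be a defining function for $D^u=\{r\leq0\}$, and put $f=r\circ\iota$. Then $\Phi(q)\in D^s$ if and only if $f(q)\leq0$. By hypothesis, fixed points of $\iota$ with $r>0$ accumulate at $h$.

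\medskip
\noindent{\bf Claim.} Unless $P$ is connected to itself, $\Phi$ continues to a thin closed rectangle $Q\subset\{r\geq0\}$, whose base is an arc of $C^u$, such that $f\leq0$ on one lateral side and $f>0$ on the other.
\medskip

Choose coordinates $(\xi,\eta)$ centered at $h$ with $\iota(\xi,\eta)=(\xi,-\eta)$. Suppose first that $\partial_\eta r(h)\neq0$. We may then write $D^u=\{\eta\leq b(\xi)\}$, where $b(0)=0$ and $b(\xi_1)<0$ for some small $\xi_1$. Take for $Q$ the set $b(\xi)\leq\eta\leq b(\xi)+\epsilon$, with $\xi$ between $0$ and $\xi_1$ and $\epsilon$ small. Then $f\leq0$ on the side $\xi=0$ and $f>0$ on the side $\xi=\xi_1$.

Now suppose that $\partial_\eta r(h)=0$, so that $df=dr$ at $h$. Let $J$ be the largest connected subset of $C^u$ containing $h$ whose points hit $C^s$ with continuous hitting time. Along a subarc of $J$ both integrals in \eqref{stokes} are bounded, since both curves are embedded in circles. By the second inequality of Lemma \ref{action}, the hitting time is bounded. By Proposition \ref{continuation}, $J$ is closed. If $J=C^u$, then $P$ is connected to itself.

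Otherwise $J$ is a compact arc or a point, and $\Phi$ continues to a neighborhood of $J$. By maximality, $\iota(J)=J$. Along $J$ the form $df$ is a nonzero multiple of $dr$, and the factor is positive by continuity. Again by maximality, there are points $q\in C^u$ arbitrarily close to $J$ with $f(q)\neq0$. Move such a point transversely to $C^u$ to a nearby point $q''$ with $f(q'')=0$. Then $r(q'')$ and $f(q)$ have opposite signs. The point $q'=\iota(q'')$ lies on $C^u$ near $J$, and $f(q')=r(q'')$. A thin rectangle over the arc between $q$ and $q'$ proves the claim.

Let $G=L\circ\Phi$, defined on $Q\cap\{f>0\}$. A lift of $\varphi\circ\Phi$ is bounded on $Q$. So, as $f\to0^+$, the image under $G$ approaches $C^u$ and the lift of $\varphi\circ G$ tends uniformly to $+\infty$. Call a path in $Q$ joining the lateral sides a \emph{crossing}. Along a crossing, $f$ takes every value in a fixed interval $[0,\epsilon]$. A path in a thin outer collar of $C^u$ along which $\varphi$ increases by $6\pi$ contains a crossing.

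The base of $Q$ contains a half-open arc on which $f$ is positive and tends to $0$. Its image under $G$ lies in $W^u$ and contains infinitely many disjoint crossings. Each contains a zero of $f$. These zeros come from distinct points of $C^u$, so they give infinitely many homoclinic orbits.

Finally, choose disjoint compact intervals $I_0,I_1\subset(0,\epsilon)$ such that the image under $G$ of any path in $Q$ along which $f$ traverses $I_m$ contains a crossing. Put $Q_m=Q\cap f^{-1}(I_m)$. Every crossing then has, for each $m$, a subpath in $Q_m$ whose image is a crossing. By compactness, every one-sided sequence of $0$'s and $1$'s is the itinerary of a $G$-orbit in $Q_0\cup Q_1$. So $G$ has a compact invariant set that factors onto the full shift on two symbols. The return time is bounded on $Q_0\cup Q_1$. Hence the flow has a compact invariant set of positive entropy in $S_E$.
\end{proof}

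\subsection{Proof of Theorem \ref{general}}\label{s:end}
Fix $j$. We show that $P_j$ is reached, or is connected to some $P_k$, or satisfies (c). Lemma \ref{reached} then gives the trichotomy. Taking $a_j$ maximal, Lemmas \ref{connected} and \ref{reached} give infinitely many symmetric periodic orbits. Suppose that none of the three possibilities holds.

\medskip
\noindent{\bf Step 1.} \emph{If a point of a ray hits $D^s_j$, then so does the whole component of $Z$ containing that ray, with continuous hitting time.} We then call the ray \emph{captured}.

Since $P_j$ is not reached, the set of points of $Z$ that hit $D^s_j$ is open, and the hitting time is continuous on it. Suppose that one of its components has an endpoint in $Z$. An arc leading to this endpoint is a strip, and it is tame by A4 and Lemma \ref{tame}(i). Alternative (ii) of Proposition \ref{continuation} would make one of its trajectories periodic. So the endpoint also hits $D^s_j$, a contradiction.

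\medskip
\noindent{\bf Step 2.} \emph{If $a_k\geq a_j$, no ray at $P_k$ is captured.}

Suppose that one is. None of its points is periodic. Let $\Gamma\subset\Pi^u_k$ be its spiral, and let $O$ be the set of points of $C^u_k$ that hit some $D^s_m$.

The closure of the ray is a tame strip, because its initial half-passages are not counted in $\Lambda$. So $\Tout$ is bounded along a sequence of points of $\Gamma$ tending to $C^u_k$. As in the proof of Proposition \ref{continuation}, a limit of these points lies in $O$. Thus $O\neq\emptyset$.

Let $q\in O$ hit $D^s_m$, with holonomy $\Phi$. We claim that $\Phi$ maps a neighborhood of $q$ in $C^u_k$ into $D^s_m$. If not, then $\Phi(q)\in C^s_m$ and $\Phi(q')\notin D^s_m$ for some nearby $q'\in C^u_k$. By T2, $\Gamma$ contains paths converging to the arc from $q'$ to $q$. Their images under $\Phi$ start near $\Phi(q')$, come arbitrarily close to $C^s_m$, and have bounded oscillation of $\varphi$. By T1, the trajectory of some point of $\Gamma$ meets a ray again and is periodic. This contradiction proves the claim. Hence $O$ is open, $m$ is locally constant, and the hitting time is continuous on $O$.

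All strips in $C^u_k$ are tame. This is clear for equal actions. In the mechanical case, their segments are limits of pieces of trajectories of the captured ray, so they inherit the bound of Lemma \ref{tame}(i). By Proposition \ref{continuation}, an endpoint of a component of $O$ would lie in $O$. Thus $O=C^u_k$.

The image of $C^u_k$ is an embedded circle in some $D^s_m$ that encloses area $a_k$. It is not $C^s_m$, by Lemma \ref{connected}. So $a_k<a_m$, and some point of $C^u_k$ hits the interior of $D^s_m$. Then so does a point of $\Gamma$, which forces $m=j$. This contradicts $a_k\geq a_j$.

\medskip
\noindent{\bf Step 3.} \emph{If $k\neq j$ communicates with $j$, both rays at $P_k$ are captured. If there is no such $k$, some ray is still captured.}

In the second case $j$ communicates with itself, and we put $k=j$. Suppose that an interior point of $D^u_j$ hits $C^s_k$. By reversibility, a point of $C^u_k$ hits the interior of $D^s_j$. By T2, both rays at $P_k$ are captured. We may therefore assume that no interior point of $D^u_j$ hits $C^s_k$.

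Identify $D^u_j$ with a round disk whose center hits the interior of $D^s_k$. Along a radius, take the maximal initial interval of interior points that hit the interior of $D^s_k$. Its closure is a strip ending at $k$. In the mechanical case it is tame, by Lemma \ref{tame}(i) if $k\neq j$ and by Lemma \ref{tame}(ii) if $k=j$.

If alternative (ii) of Proposition \ref{continuation} occurs, some trajectory of the strip meets a ray and is symmetric. Then $k=j$ and this ray is captured, as required.

Otherwise (i) holds for every radius, and by maximality each interval extends to $C^u_j$. So all of $D^u_j$ hits $D^s_k$. The holonomy at the end of a radius agrees with the hitting map on the last part of that radius. By connectedness, they agree at all nearby interior points. Hence the hitting map is an area-preserving embedding $D^u_j\to D^s_k$. If $a_j<a_k$, we have (c). If $a_j=a_k$, the embedding is onto and $P_j$ is connected to $P_k$. Both cases were excluded.

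\medskip
\noindent{\bf Step 4.} If the actions are equal, Steps 2 and 3 contradict each other.

In the mechanical case, the closed curve $\partial K_E$ consists alternately of projections of components of $Z$ and projections of Lyapunov orbits. By Step 1, if the ray at one end of a component of $Z$ is captured, so is the ray at its other end. If a ray at $P_k$ is captured, then $k\neq j$ by Step 2. Its half-passages are arbitrarily long, so $k$ communicates with $j$ by Lemma \ref{tame}(ii). By Step 3, the other ray at $P_k$ is captured as well.

Start from the captured ray given by Step 3 and go around $\partial K_E$. We find that the rays at $P_j$ are captured, contrary to Step 2. This proves Theorems \ref{general} and \ref{main}. \qed

\section{Proof of Theorem \ref{foliation}}\label{prooffol}

We follow the construction of \cite[Section 3]{dPKSS}, replacing the two places where H2 and analyticity are used. As in \cite{LS1}, orbits of low index need only be excluded up to a fixed action. The input is \cite[Theorems 1.6 and 5.3]{dPHKS}, in the action-bounded form of \cite[Remark 1.7]{dPHKS}. The constant in that remark bounds the actions of binding orbits and, as noted there, depends only on the $C^0$-norm of $f$.

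\begin{theorem}[de Paulo, Hryniewicz, Kim and Salom\~ao]\label{input}
Let $\lambda_0$ be the standard contact form on $S^3$. For each $M>0$ there is $C(M)$ with the following property. Let $0<f\leq M$, and let $P_1,\ldots,P_l$ be hyperbolic, unknotted, mutually unlinked Reeb orbits of $f\lambda_0$ with index $2$ and self-linking number $-1$. Assume that
\begin{itemize}
\item[(i)] every other orbit of index at most $2$ has action greater than $C(M)$;
\item[(ii)] every orbit geometrically distinct from the $P_i$ has larger action than all of them;
\item[(iii)] no index-$3$ orbit is linked with any $P_i$.
\end{itemize}
Then, for a generic adapted almost complex structure, there is a finite energy foliation whose projection has the following form. Each $P_i$ bounds two rigid planes that form a sphere with it. The closure of each component of the complement of these spheres carries a weakly convex foliation with one index-$3$ binding orbit.
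\end{theorem}

The normal form used in \cite{dPKSS} is replaced by a Sturm comparison.

\begin{lemma}\label{sturm}
Let $e$ be a unit vector. Suppose that a periodic orbit of a mechanical system spends, within one period, a time interval of length $\tau$ in a region where $\partial_e^2V\geq b>0$. Then its index is at least $\sqrt b\,\tau/4-C$, with $C$ universal.
\end{lemma}

\begin{proof}
Suppose a Lagrangian plane moved by the linearized flow stays transverse to the vertical on a closed interval. By Jacobi's condition, $\int(|\dot\eta|^2-\operatorname{Hess}V(\eta,\eta))\,dt\geq0$ for all $\eta$ vanishing at the endpoints. This fails for some $\eta$ parallel to $e$ once the interval is longer than $\pi/\sqrt b$. So there are at least $\lfloor\sqrt b\,\tau/4\rfloor$ crossings in the sense of Section \ref{rotation}. The map $\det_\C(X_H,\cdot)$ is a global transverse frame, so the index is at least $\theta/\pi-2$.
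\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation}]
We use \cite[Propositions 3.2, 3.7 and 3.8]{dPKSS}, whose proofs involve neither H2 nor analyticity. The first modifies $V$ away from $K_0$ by attaching a cap of size $\sqrt\epsilon$ at each saddle, so that the levels $W_E$ are three-spheres for small $E>0$. After rescaling by $\sqrt\epsilon$, the potential on a cap converges as $\epsilon\to0$ to $V_1(x_1)+\omega^2x_2^2/2$. The only critical point of $V_1$ inside the cap is a nondegenerate minimum.

The other two propositions provide a tight contact form $\lambda_E$ on $W_E$ and an adapted almost complex structure whose rigid planes shrink to the saddle-centers as $E\to0$. Pulling back by $R$ if necessary, we have $d\lambda_E=\omega_0$. As in \cite[Section 3.5]{dPKSS}, it then suffices to verify the hypotheses of Theorem \ref{input}. The conditions on the $P_i$ themselves hold because they bound small disjoint disks transverse to the flow.

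We first fix $\epsilon$ so that, at energy $0$, the caps contain no nonconstant periodic orbit of index at most $2$. If such orbits existed for a sequence $\epsilon\to0$, Lemma \ref{sturm} would bound their periods. After rescaling, a subsequence would converge to a periodic solution of the decoupled limit system. The limit is not the saddle-center, since $x_1y_1$ increases strictly along nonconstant zero-energy trajectories near it. By lower semicontinuity its index is at most $2$, contrary to \cite[Proposition 4.3]{dPKSS}. Together with H1, this shows that all nonconstant periodic orbits in $W_0$ have index at least $3$.

By the center manifold theorem, a periodic orbit in $W_E$ that does not cover a Lyapunov orbit has a point outside fixed small balls about the $p_i$. Its action is then at least $c$, which gives (ii). If its index is at most $3$, Lemma \ref{sturm} keeps it at a fixed distance from the $p_i$. It then misses the small disks bounded by the $P_i$, which gives (iii). If such orbits had index at most $2$ and bounded action along a sequence $E\to0$, their periods would be bounded. A subsequence would converge to a nonconstant periodic orbit in $W_0$ of index at most $2$. Hence (i) holds for any fixed $M$ and all small $E$.

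It remains to find $M$ independent of $E$. For small $\kappa>0$, the primitive $\lambda'=y\,dx-\kappa\,d(y\cdot\nabla V)$ satisfies
\[
\lambda'(X_H)=|y|^2-\kappa\operatorname{Hess}V(y,y)+\kappa|\nabla V|^2>0
\]
at all regular points near $W_0$. Fix a small $E_0>0$. For $0<E\leq E_0$, the backward Liouville flow of $\lambda'$ carries $W_{E_0}$ onto $W_E$ and pulls $\lambda'$ back to $h\lambda'$ with $0<h\leq1$.

On $W_E$ we have $\lambda_E=\lambda'+dF$, and all the forms $\lambda'+t\,dF$, $0\leq t\leq1$, are contact forms. The flow of $-FR_t$, where $R_t$ are their Reeb fields, pulls $\lambda_E$ back to $\lambda'$. Thus $\lambda_E$ is diffeomorphic to a form $f\lambda_0$ with $f$ bounded independently of $E$.
\end{proof}

\section{Applications}\label{applications}

\subsection{The restricted three-body problem}

\begin{proof}[Proof of Theorem \ref{threebody}]
Place the chosen primary, of mass $\mu\in(0,1)$, at $0\in\C$, and the other at $1$. After a translation of the momentum, the Hamiltonian is
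\[
\mathcal H=\tfrac12|p+iq|^2+U(q),\qquad U=-\frac\mu r-\frac{1-\mu}\ell-\tfrac12|q-(1-\mu)|^2,
\]
where $r=|q|$ and $\ell=|q-1|$. The first Lagrange point is a saddle-center over a point $q=d\in(0,1)$. Let $c_1=U(d)$. By \cite[Lemmas 5.2 and 5.4]{AFKP} and their proofs, $U>c_1$ on $\{r=d\}$ and $U_r>0$ on $\{0<r\leq d\}$, in both cases except at $q=d$.

We check that the transversality argument of \cite{AFKP} remains strict at the critical level. If $\vartheta$ is the angle between $q$ and $q-1$, then
\[
U_{rr}+1=-\frac{2\mu}{r^3}+\frac{(1-\mu)(1-3\cos^2\vartheta)}{\ell^3}.
\]
We claim that this is negative for $r\leq d$. We may assume $\cos^2\vartheta<1/3$, and it suffices to show $\ell^3>(1-\mu)d^3/2\mu$. The equation $U_r=0$ at $q=d$ gives
\[
\frac{(1-\mu)d^3}{2\mu}=\nu(1-d)^3,\qquad \nu=\frac{1+d+d^2}{2(3-3d+d^2)}\leq\frac32.
\]
If $d\leq1/2$, then $\nu<1$, and we use $\ell\geq1-d$. If $d>1/2$, the law of cosines gives $1\leq d^2+\ell^2+2d\ell/\sqrt3$. This forces $\ell>\frac65(1-d)$, since otherwise $1+d\leq36/25$. As $(6/5)^3>3/2$, the claim follows.

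Consequently $U_r^2+2U$ is strictly decreasing in $r$, and it is at least $2c_1$ at $r=d$. On $\{\mathcal H=c_1,\ 0<r<d\}$ we obtain
\begin{equation}\label{star}
q\cdot\partial_q\mathcal H\geq r\Big(U_r-\sqrt{2(c_1-U)}\Big)>0.
\end{equation}

Pass to the symplectic Levi-Civita coordinates $q=x^2$, $p=y/(2\bar x)$. Put
\[
H=\chi(|x|)\,(\mathcal H-c_1-E)+E,
\]
where $\chi=|x|^2$ near $x=0$, $\chi=1$ near $|x|=\sqrt d$, and $\chi>0$ for $x\neq0$. This function is smooth and satisfies A1, and $H^{-1}(E)$ doubly covers the regularized level $c_1+E$. Let $S_0$ be the part of the level $E=0$ with $|x|^2\leq d$. It contains two saddle-centers, exchanged by $(x,y)\mapsto(-x,-y)$. So A4 holds.

The involution $R(x,y)=(\bar x,-\bar y)$ covers the reflection in the line of the primaries and fixes both saddle-centers. This gives A2. For $\lambda=\frac12(y\,dx-x\,dy)$, the function $\lambda(X_H)$ on $S_0$ equals $\chi\,q\cdot\partial_q\mathcal H$ when $x\neq0$, and equals $\mu$ when $x=0$. So \eqref{star} gives A3.

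Theorem \ref{general} now applies, and (c) is impossible. After passing to the quotient, (a) says that the two branches of the Lyapunov orbit coincide, so that all their trajectories are homoclinic. Alternative (b) and the symmetric periodic orbits also descend under the double cover.
\end{proof}

\subsection{Sharpness}\label{examples}

\emph{A Lyapunov orbit without connections.} Let
\[
V=-\tfrac12(1-x_1^2)^2+\tfrac12(x_1^3-3x_1+3)\,x_2^2,
\]
with $K_0=\{V\leq0,\ |x_1|\leq1\}$. The Lyapunov orbits $P_\pm$ lie over the lines $x_1=\pm1$, and $a_+=\sqrt5\,a_-$. The function $F=\frac12y_1^2-\frac12(1-x_1^2)^2$ satisfies $\dot F=\frac32(1-x_1^2)x_2^2\,y_1$.

Along a trajectory in $W^u_-$, we have $y_1>0$ in the distant past and $F\to0$ as $t\to-\infty$. So $F$ becomes positive. From then on $y_1\geq\sqrt{2F}$ and $F$ does not decrease, until the trajectory crosses $x_1=1$. By reversibility, every trajectory in $W^s_-$ enters through $x_1=1$. Thus, for every small $E>0$, the orbit $P_-$ has no homoclinic or heteroclinic in $S_E$. Alternative (c) cannot be omitted.

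\medskip
\emph{A chamber without a weakly convex foliation.} Let $V=V_1(x_1)+\omega^2x_2^2/2$. Take for $V_1$ a Morse function with maxima of value $0$ at $\pm1$, negative in between, and with two minima in $(-1,1)$. Choose $\omega^2>\max_{[-1,1]}V_1''$.

By Sturm comparison, every oscillation of $x_1$ has period greater than $2\pi/\omega$. So a periodic orbit with both coordinates nonconstant makes at least one oscillation in $x_1$ and two in $x_2$. Its rotation number is at least $3$, and its index is at least $5$. Trajectories with $x_2\equiv0$ leave the chamber. Hence an index-$3$ orbit must lie over a critical point of $V_1$, and it is unlinked with the orbits over the other critical points in $(-1,1)$.

In a weakly convex foliation, however, every other periodic orbit in the interior crosses the planes bounded by the index-$3$ binding orbit, always in the same direction. It is therefore linked with that orbit. So no such foliation exists in this example, although Theorem \ref{main} applies to it.

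\begin{thebibliography}{99}

\bibitem{AFKP} P. Albers, U. Frauenfelder, O. van Koert and G. P. Paternain. The contact geometry of the restricted 3-body problem. \emph{Comm. Pure Appl. Math.} 65 (2012). arXiv:1010.2140.

\bibitem{An} S. Angenent. Curve shortening and the topology of closed geodesics on surfaces. \emph{Ann. of Math.} 162 (2005).

\bibitem{Ar} V. I. Arnold. The Sturm theorems and symplectic geometry. \emph{Funct. Anal. Appl.} 19 (1985).

\bibitem{Be} P. Bernard. Homoclinic orbit to a center manifold. \emph{Calc. Var.} 17 (2003), 121--157.

\bibitem{BGS} P. Bernard, C. Grotta Ragazzo and P. A. S. Salom\~ao. Homoclinic orbits near saddle-center fixed points of Hamiltonian systems with two degrees of freedom. \emph{Ast\'erisque} 286 (2003), 151--165.

\bibitem{BW} K. Burns and H. Weiss. A geometric criterion for positive topological entropy. \emph{Comm. Math. Phys.} 172 (1995).

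\bibitem{CHR} V. Colin, U. Hryniewicz and A. Rechtman. Homoclinic orbits, Reeb chords and nice Birkhoff sections for Reeb flows in 3D. arXiv:2501.11725.

\bibitem{Co} C. Conley. Low energy transit orbits in the restricted three-body problem. \emph{SIAM J. Appl. Math.} 16 (1968).

\bibitem{dPHKS} N. V. de Paulo, U. Hryniewicz, S. Kim and P. A. S. Salom\~ao. Genus zero transverse foliations for weakly convex Reeb flows on the tight $3$-sphere. \emph{Adv. Math.} 457 (2024), 109909. arXiv:2206.12856.

\bibitem{dPKSS} N. V. de Paulo, S. Kim, P. A. S. Salom\~ao and A. Schneider. Transverse foliations for two-degree-of-freedom mechanical systems. arXiv:2409.00445.

\bibitem{dPS1} N. V. de Paulo and P. A. S. Salom\~ao. Systems of transversal sections near critical energy levels of Hamiltonian systems in $\R^4$. \emph{Mem. Amer. Math. Soc.} 252 (2018), no. 1202.

\bibitem{dPS2} N. V. de Paulo and P. A. S. Salom\~ao. On the multiplicity of periodic orbits and homoclinics near critical energy levels of Hamiltonian systems in $\R^4$. \emph{Trans. Amer. Math. Soc.} 372 (2019), 859--887.

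\bibitem{GG} J.-M. Gambaudo and \'E. Ghys. Enlacements asymptotiques. \emph{Topology} 36 (1997).

\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder. Finite energy foliations of tight three-spheres and Hamiltonian dynamics. \emph{Ann. of Math.} 157 (2003), 125--255.

\bibitem{KY} J. Kennedy and J. A. Yorke. Topological horseshoes. \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem{LS1} L. Liu and P. A. S. Salom\~ao. Finite energy foliations and global dynamics in the restricted three-body problem. arXiv:2506.17867.

\bibitem{LS2} L. Liu and P. A. S. Salom\~ao. Birkhoff conjecture and finite energy foliations in Hill's lunar problem. arXiv:2606.12912.

\bibitem{LS3} L. Liu and P. A. S. Salom\~ao. The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem. arXiv:2611.09034.

\bibitem{LMS} J. Llibre, R. Mart\'inez and C. Sim\'o. Transversality of the invariant manifolds associated to the Lyapunov family of periodic orbits near $L_2$ in the restricted three-body problem. \emph{J. Differential Equations} 58 (1985).

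\bibitem{McG} R. McGehee. \emph{Some homoclinic orbits for the restricted three-body problem}. Ph.D. thesis, University of Wisconsin, 1969.

\end{thebibliography}

\end{document}
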